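# Selection of stationary profiles in corridors with bottlenecks, with sharp rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the small-diffusion limit of the area-averaged pedestrian model of Iuorio, Jankowiak, Szmolyan and Wolfram. Their theorem treats one nondegenerate bottleneck and excludes the phase boundaries, where there is a continuum of singular solutions. We treat all inflow and outflow rates and any finite number of bottlenecks, which may be degenerate or flat. An explicit rule selects the limit on the phase boundaries. For a generic corridor in their class it decides every parameter value, and an example shows that some genericity condition is necessary. We also find the sharp convergence rates. In the canard regime the known rate $\varepsilon^{1/2}$ improves, for $C^3$ widths, to $(K+o(1))\,\varepsilon\log(1/\varepsilon)$ with an explicit $K$.

## 1. The problem and previous results

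Given a width $k>0$ on $[0,1]$ and $\alpha,\beta,\varepsilon>0$, we seek a density $\rho$ and a constant flux $J$ with

$$k(x)\big(-\varepsilon\rho'+\rho(1-\rho)\big)=J,\qquad J=\alpha k(0)(1-\rho(0))=\beta k(1)\rho(1). \tag{1}$$

The orbit of the solution is $\Gamma_\varepsilon=\{(J/k(x),x,\rho(x)):0\le x\le1\}\subset\mathbb R^3$. We write $d_H$ for the Euclidean Hausdorff distance.

Burger and Pietschmann [3] treated constant $k$. Existence, uniqueness and strictly monotone $k$ are treated in [2]. The best result I know for bottlenecks is Theorem 1 of Iuorio, Jankowiak, Szmolyan and Wolfram [1]. It assumes:

**(A)** $k\in C^2([0,1])$ is positive and has a unique global minimum, which is interior and nondegenerate.

In each of eight open regions of the $(\alpha,\beta)$-square, that theorem gives a unique singular orbit $\Gamma$ and states $d_H(\Gamma_\varepsilon,\Gamma)=O(\varepsilon^\mu)$. Here $\mu=1/2$ in the four canard regions and $\mu=1$ in the other four.

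In the notation of [1], the low-density, high-density and canard phases meet along
$$Y=\gamma_{17}\cup\gamma_{13}\cup\gamma_{24}\cup\gamma_{37}\cup\gamma_{58}.$$
On $Y$ there is a continuum of singular orbits, and [1] explicitly leaves this case open. The same phase diagram appears in the physics literature on inhomogeneous exclusion processes [4, 5].

Our approach is guided by the Cole–Hopf substitution $\rho-\frac12=\varepsilon\psi'/\psi$. It turns (1) into the ground-state problem $-\varepsilon^2\psi''+\psi/4=J\psi/k$, with $J$ also in the boundary conditions. The idea that local corrections to an eigenvalue select the limit comes from semiclassical analysis [6] and viscous Hamilton–Jacobi theory; see [7, 8] for periodic problems and [9] for Neumann problems. Sensitivity to exponentially small asymmetries is the "flea on the elephant" effect [10]. The proofs below do not use results from these papers.

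## 2. Results

We replace (A) by a weaker hypothesis, assumed throughout.

**(H)** $k\in C^2([0,1])$ is positive. Its global minimisers form finitely many disjoint points and closed intervals in $(0,1)$. On each side of each of them, $k$ is monotone on some adjacent interval.

Put $k_*=\min k$ and $L=\varepsilon\log(1/\varepsilon)$. All asymptotic statements concern $\varepsilon\to0$ with $k,\alpha,\beta$ fixed.

### Sites and singular orbits

Let $J_0$ be the least of the following numbers:

- $k_*/4$;
- $k(0)\alpha(1-\alpha)$, included only if $\alpha<\frac12$;
- $k(1)\beta(1-\beta)$, included only if $\beta<\frac12$.

Set
$$j=\frac{J_0}{k},\qquad q=\sqrt{\tfrac14-j},\qquad a=\frac12-\frac{J_0}{\alpha k(0)},\qquad b=\frac{J_0}{\beta k(1)}-\frac12 .$$

A *neck* is a component of $\{q=0\}$, and a *gap* is a component of $\{q>0\}$. Necks exist only if $J_0=k_*/4$. A neck is *nondegenerate* if $k''>0$ on it.

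The *sites* are the places that limit the flux. They are the necks, the entrance $\{0\}$ if the second number above is included and equals $J_0$, and the exit $\{1\}$ if the third is included and equals $J_0$. We have $q(0),q(1)>0$ and
$$a+q(0)=\big(\tfrac12+q(0)\big)\Big(1-\frac{1/2-q(0)}{\alpha}\Big)\ge0, \tag{2}$$
with equality exactly when the entrance is a site.

A *singular profile* $V$ vanishes on the necks. On each gap, with endpoints $l<r$, it equals $-q$ on $(l,s)$ and $q$ on $(s,r)$ for some $s\in[l,r]$. We require $s=0$ in the first gap unless the entrance is a site, and $s=1$ in the last gap unless the exit is a site.

The *singular orbit* $\Gamma(V)$ is the curve $(j(x),x,\frac12+V(x))$, completed by vertical segments at its jumps, from $a$ to $V(0+)$, and from $V(1-)$ to $b$.

For a site $S$, let $V_S$ be the continuous profile equal to $q$ to the left of $S$ and to $-q$ to the right of $S$. Under (A) there is exactly one site off $Y$, and $\Gamma(V_S)$ is the singular orbit of [1]. On $Y$ there are two or three sites.

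### The selection rule

Define
$$c_1(\{0\})=\frac{\alpha^2k'(0)}{1-2\alpha},\qquad c_1(\text{neck})=\sqrt{\frac{k_*\,k''|_{\text{neck}}}{8}},\qquad c_1(\{1\})=-\frac{\beta^2k'(1)}{1-2\beta}. \tag{3}$$

Call the problem *smooth* if $k\in C^\infty$ and every neck is nondegenerate. In that case define $c_m(S)$ for all $m\ge1$ by the following recursion near $S$, starting from $v_0=V_S$:
$$r_m=v_{m-1}'+\sum_{i=1}^{m-1}v_iv_{m-i},\qquad c_m(S)=-\theta_S\,(kr_m)|_S,\qquad v_m=-\frac{r_m+c_m(S)/k}{2v_0}. \tag{4}$$
Here $\theta_S$ is $\frac{\alpha}{1-\alpha}$ at the entrance, $1$ at a neck, and $\frac\beta{1-\beta}$ at the exit. At a neck the last numerator vanishes and $v_0$ has a simple zero, so $v_m$ is smooth. For $m=1$, (4) gives (3). If the problem is not smooth, only $c_1$ is defined.

A site $S$ *wins* if for every other site $T$ there is an $m$ such that $c_i(S)=c_i(T)$ for $i<m$ and $c_m(S)<c_m(T)$. We then say that $T$ *loses at order $m$*. A sole site always wins.

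**Theorem 1 (all parameters).** For all $\alpha,\beta>0$,
$$J=J_0+\varepsilon\min_Sc_1(S)+o(\varepsilon),\qquad \inf_V d_H(\Gamma_\varepsilon,\Gamma(V))=O(\sqrt\varepsilon),$$
where $V$ ranges over the singular profiles.

**Theorem 2 (selection and sharp rates).** Suppose $S$ wins. Then $d_\varepsilon:=d_H(\Gamma_\varepsilon,\Gamma(V_S))\to0$, at the following rates.

**(a)** If some neck loses at order at least $2$, then $d_\varepsilon\asymp\sqrt L$. Otherwise $d_\varepsilon=O(\sqrt\varepsilon)$, and $d_\varepsilon\asymp\sqrt\varepsilon$ if some nondegenerate neck loses.

In (b)–(d), assume that no neck loses.

**(b)** Let $S$ be an end of the corridor, or a nondegenerate neck near which $k\in C^3$. Then $\rho=\frac12+V_S+O(\varepsilon)$ uniformly on $[CL,1-CL]$, for some $C$. Put
$$\sigma_0=\operatorname{sgn}(a-V_S(0)),\qquad \sigma_1=\operatorname{sgn}(V_S(1)-b).$$
If $\sigma_0=\sigma_1=0$, then $d_\varepsilon=O(\varepsilon)$. Otherwise $d_\varepsilon\asymp L$. If $S$ is the only site, then
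$$\lim_{\varepsilon\to0}\frac{d_\varepsilon}{\varepsilon\log(1/\varepsilon)}=\max(K_0,K_1),\qquad K_i=\frac{|\sigma_i|}{2q(i)}\sqrt{1+j'(i)^2+\big(\sigma_iV_S'(i)\big)_+^2}.$$

**(c)** If $S$ is a nondegenerate neck and $k$ is only $C^2$, then $d_\varepsilon=o(\sqrt\varepsilon)$. No exponent larger than $1/2$ holds for all such $k$.

**(d)** If $S=\{z\}$ is a neck with $k'(x)\sim\kappa\operatorname{sgn}(x-z)|x-z|^{p-1}$ as $x\to z$, where $\kappa>0$ and $p>2$, then $d_\varepsilon\asymp\varepsilon^{p/(p+2)}$.

For $k\in C^3$, part (b) gives the exact asymptotics in all eight regions of [1]. It also corrects the stated exponent $\mu=1$. The error is $O(\varepsilon)$ outside the boundary layers, but the corner where a layer meets the slow arc costs a logarithm in Hausdorff distance. Part (d) gives the rate $\varepsilon^{3/4}$ in the transitional regions for the supergaussian corridor simulated in [1], which does not satisfy (A).

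**Corollary 3.** Among $C^\infty$ widths satisfying (A), there is an open dense set for which every $(\alpha,\beta)\in(0,\infty)^2$ has a winner, determined by $c_1$ and $c_2$. For these widths, Theorem 2 identifies the limit everywhere, including on $Y$ and at its triple point.

For example, the width $k=1+0.3\cos(4\pi x/3)$ used in [1] has $c_1(\{1\})<0=c_1(\{0\})<c_1(\text{neck})$. The interior limit is therefore $\rho=\frac12+q$ on $\gamma_{17}\cup\gamma_{37}\cup\gamma_{58}$, and $\rho=\frac12-q$ on the rest of $Y$.

When sites tie to all orders, the behaviour is different.

**Theorem 4 (ties).**

**(a)** Suppose both ends are sites and there is no neck. Let $k$ be constant on $[0,\ell_0]$ and on $[1-\ell_1,1]$, with $\ell_0,\ell_1>0$. Suppose $k<k(0)$ immediately to the right of $\ell_0$, and $k<k(1)$ immediately to the left of $1-\ell_1$. Put $A_i=q(i)\ell_i$. If $A_0\ne A_1$, then $\Gamma_\varepsilon$ converges to the singular orbit with an interior shock at
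$$s=A_1/q(0)\quad\text{if }A_1<A_0,\qquad s=1-A_0/q(1)\quad\text{if }A_0<A_1.$$

**(b)** There are a $C^\infty$ width satisfying (A) and a point of $\gamma_{17}$ for which every shock position $s\in[0,1]$ occurs in a subsequential limit of $\Gamma_\varepsilon$.

Thus convergence at all parameter values is false under (A) alone. For ties not covered by Theorem 4, I claim only Theorem 1.

## 3. The flux

Put $u=\rho-\frac12$. Then (1) becomes
$$\varepsilon u'=q^2-u^2-\frac{J-J_0}k,\qquad u(0)=\frac12-\frac{J}{\alpha k(0)},\qquad u(1)=\frac J{\beta k(1)}-\frac12. \tag{5}$$
The *reflection* $x\mapsto1-x$, $u\mapsto-u$, $\alpha\leftrightarrow\beta$ preserves the form of the problem, the flux and the coefficients $c_m$. Below, $c,C>0$ are independent of $\varepsilon$, and $\varepsilon$ is small except in Lemma 5.

For a $C^1$ comparison function $v$, write
$$F[v]=k(\tfrac14-v^2-\varepsilon v'),\qquad w=u-v,\qquad h=\frac{F[v]-J}{k}.$$
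Then $\varepsilon w'+(u+v)w=h$. Consequently
$$(\varepsilon wE)'=hE,\qquad E=\exp\Big(\frac1\varepsilon\int^x(u+v)\Big), \tag{6}$$
$$(\varepsilon wW)'=(h-w^2)W\le hW,\qquad W=\exp\Big(\frac2\varepsilon\int^xv\Big). \tag{7}$$

The comparison statement in the next lemma is a version of Barta's inequality.

**Lemma 5.** Problem (1) has a unique solution, and $0<\rho<1$. Moreover, $J\ge\hat J$ whenever some $v\in C^1([0,1])$ satisfies
$$F[v]\ge\hat J,\qquad v(0)\le\frac12-\frac{\hat J}{\alpha k(0)},\qquad v(1)\ge\frac{\hat J}{\beta k(1)}-\frac12 .$$

*Proof.* If $J<\hat J$, then $w(0)>0>w(1)$ and $h>0$, contradicting (6). Applied to two solutions, this shows that their fluxes agree, and hence so do the solutions.

For existence, take $J\ge0$ and solve
$$\varepsilon\rho'=(\rho(1-\rho))_+-J/k,\qquad \rho(0)=1-J/(\alpha k(0)).$$
For $J=0$ we get $\rho\equiv1$, and for $J>0$ we get $\rho<1$. By continuity, $\rho(1)=J/(\beta k(1))$ for some $J\in(0,\beta k(1))$. Since $\rho'<0$ wherever $\rho\le0$, and $\rho(1)>0$, this solution is positive. ∎

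**Lemma 6.** The function $q$ is Lipschitz, and $V_S$ is $C^1$ near $S$. Let $n=1$, or let $n\ge1$ be arbitrary in the smooth case. Put
$$J^{S,n}=J_0+\sum_{m=1}^nc_m(S)\varepsilon^m.$$
On a fixed neighbourhood of $S$ there is a function $v^{S,n}=V_S+O(\varepsilon)$, bounded in $C^1$, such that
$$F[v^{S,n}]=J^{S,n}+\varepsilon^ne(x)+O(\varepsilon^{n+1}).$$
Here $e$ is continuous, independent of $\varepsilon$, and zero on $S$. If $S$ is an end, then $v^{S,n}$ satisfies the boundary condition in (5) at that end, with $J^{S,n}$ in place of $J$.

*Proof.* Let $P=q^2\in C^2$. At a nondegenerate neck $z$,
$$V_S'=\frac{P'}{2V_S}\to-\omega,\qquad \omega=\sqrt{k''(z)/(8k_*)}.$$

On a degenerate neck, $P=P'=P''=0$. Given $\eta>0$, choose $\delta$ so that $|P''|\le\eta$ within distance $2\delta$ of the neck. For $x$ within distance $\delta$ we have $|P'(x)|\le\eta\delta$. Taylor's formula and $P(x-P'(x)/\eta)\ge0$ then give $P'(x)^2\le2\eta P(x)$. Hence $q'\to0$ at the neck. This proves the regularity claims.

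Set $v^{S,n}=\sum_{m<n}\varepsilon^mv_m+\varepsilon^n\phi$. The constant $\phi$ is $-c_n/(\alpha k(0))$ at the entrance, $0$ at a neck, and $c_n/(\beta k(1))$ at the exit.

For $1\le m<n$, the coefficient of $\varepsilon^m$ in $F[v^{S,n}]$ is $-k(2v_0v_m+r_m)=c_m$. The coefficient of $\varepsilon^n$ is $-k(2v_0\phi+r_n)$, which equals $c_n$ on a neck. At the entrance,
$$2v_0(0)=2\alpha-1,\qquad r_m(0)=-\frac{(1-\alpha)c_m}{\alpha k(0)}.$$
So the coefficient of $\varepsilon^n$ equals $c_n$ there too. These formulas also give $v_m(0)=-c_m/(\alpha k(0))$, which yields the boundary condition. The exit follows by reflection. ∎

**Lemma 7.** For $n$ as in Lemma 6, $J=\min_SJ^{S,n}+o(\varepsilon^n)$.

*Proof.* Fix $\eta>0$. Choose small disjoint closed neighbourhoods $I_S\subset[0,1]$ of the sites on which $|e|\le\eta$.

*Upper bound.* Suppose $J\ge J^{S,n}+2\eta\varepsilon^n$. Use (7) with $v=v^{S,n}$ and with $W=1$ at a point of $S$. Then $h\le-c\varepsilon^n$ on $I_S$, and $\int_{I_S}W\ge c\varepsilon$. So the increment of $\varepsilon wW$ across $I_S$ is at most $-c\varepsilon^{n+1}$.

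At an endpoint of $I_S$ outside $S$, $W$ is exponentially small and $w$ is bounded. If $S=\{0\}$, then $w(0)\le0$. If $S=\{1\}$, then $w(1)\ge0$. The increment is therefore at least $-Ce^{-c/\varepsilon}$, a contradiction.

*Lower bound.* On $I_S$ choose a smooth $\zeta$ with values in $[0,1]$, equal to $0$ near $S$ and to $1$ near the endpoints of $I_S$ outside $S$. Put $\chi=1-\zeta^{n+1}$, $\hat v=v^{S,n}$ and $v=\chi\hat v$. Since $|\hat v|\ge c$ on the support of $\zeta$,
$$\frac{F[v]-F[\hat v]}k=(1-\chi^2)\hat v^2+\varepsilon(1-\chi)\hat v'-\varepsilon\chi'\hat v\ \ge\ c\zeta^{n+1}-C\varepsilon\zeta^n\ \ge\ -C\varepsilon^{n+1}.$$

Extend $v$ by zero, except near an end that is not a site. If the entrance is not a site, (2) lets us take $v$ near $0$ to be a fixed smooth function of small support with $|v|<q$ and $v(0)<a$. Treat the exit likewise.

Outside $\bigcup I_S$ we then have $F[v]\ge J_0+c$. Lemma 5 applies with $\hat J=\min_SJ^{S,n}-2\eta\varepsilon^n$. ∎

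## 4. Two estimates and the proof of Theorem 1

By Lemmas 6 and 7, we can fix $M>0$ with $\varepsilon|q'|+|J-J_0|/k\le M^2\varepsilon$ almost everywhere. In particular,
$$u'>0\ \text{ at every zero of }u\text{ at which }q>M\sqrt\varepsilon. \tag{8}$$

**Lemma 8.** If $u\ge0$ on $[x_0,x]$, then
$$|u-q|(x)\le M\sqrt\varepsilon+\min\Big\{|u-q|(x_0),\ \frac{\varepsilon}{x-x_0}\Big\}. \tag{9}$$
Without any sign assumption,
$$|u|\le q+(M+1)\sqrt\varepsilon\quad\text{on }[\sqrt\varepsilon,1-\sqrt\varepsilon]. \tag{10}$$

*Proof.* Where $u\ge0$ we have $u+q\ge|u-q|$. By (5), $f=|u-q|$ therefore satisfies $\varepsilon f'\le M^2\varepsilon-f^2$ almost everywhere. Both $M\sqrt\varepsilon+f(x_0)$ and $M\sqrt\varepsilon+\varepsilon/(x-x_0)$ are supersolutions, which gives (9).

The function $(u-q)_+$ satisfies the same inequality on all of $[0,1]$. Thus $u\le q+M\sqrt\varepsilon+\varepsilon/x$. Reflection completes (10). ∎

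**Lemma 9.** Fix $c_0>0$. Suppose $q\ge c_0$ on $[x_0,x_1]$ and $(u+q)(x_0)\ge c_0$. Then on this interval
$$u-q=(u-q)(x_0)\,\Theta+O(\varepsilon),$$
where $\Theta$ is decreasing, $\Theta(x_0)=1$, and
$$\Theta\le e^{-c_0(x-x_0)/\varepsilon},\qquad\Theta\asymp\exp\Big(-\frac2\varepsilon\int_{x_0}^xq\Big).$$
The constants are uniform in $x_0,x_1$.

*Proof.* The function $f=u+q$ satisfies $\varepsilon f'=f(2q-f)+O(\varepsilon)$. This is positive when $f=c_0$, so $f\ge c_0$ throughout.

Now solve $\varepsilon(u-q)'=-f(u-q)+O(\varepsilon)$, with $\Theta=\exp(-\varepsilon^{-1}\int_{x_0}^xf)$. This gives the formula and the upper bound on $\Theta$. They imply $\int|u-q|=O(\varepsilon)$, which gives the last claim. ∎

**Proof of Theorem 1.** The flux statement is Lemma 7.

By (H), the set $\{q>M\sqrt\varepsilon\}$ meets each gap in an interval $G$. By (8), $u$ has at most one zero in $G$, and it crosses upwards there. Let $s$ be that zero. If there is none, let $s$ be the left endpoint of the gap when $u>0$ on $G$, and the right endpoint when $u<0$ on $G$.

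If the entrance is not a site, (2) and Lemma 9 give $s\le C\varepsilon$ in the first gap, and we reset $s=0$. Treat the exit likewise. These points define a singular profile $V$. Let $Z$ consist of these points together with $0$ and $1$.

We claim that $|u-V|(x)\le C\sqrt\varepsilon$ when $\operatorname{dist}(x,Z)\ge\sqrt\varepsilon$. If $q(x)\le M\sqrt\varepsilon$, this follows from (10). Otherwise we may assume, by reflection, that $u(x)>0$ and $V(x)=q(x)$. Let $x_0$ be the left endpoint of $G\cap\{u>0\}$. Either $x_0$ is within $C\varepsilon$ of $Z$, or $q(x_0)=M\sqrt\varepsilon$ and (10) gives $|u-q|(x_0)\le C\sqrt\varepsilon$. In both cases (9) proves the claim.

The rest of $[0,1]$ consists of boundedly many windows of length $O(\sqrt\varepsilon)$. In a window meeting a neck, both $u$ and $V$ are $O(\sqrt\varepsilon)$. In any other window, their end values agree up to $O(\sqrt\varepsilon)$, reading $V(0)=a$ and $V(1)=b$. It suffices to show that the range of each curve is, up to $O(\sqrt\varepsilon)$, the interval between its end values.

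This holds for $\Gamma(V)$ because the window contains at most one vertical segment. For $u$, let $\bar q$ be a value of $q$ in the window. If $\big||y|-\bar q\big|>C\sqrt\varepsilon$, then (5) gives $u'$ the same strict sign wherever $u=y$. Such a level is attained at most once, so $u$ overshoots its end values by at most $O(\sqrt\varepsilon)$.

Finally, the first coordinates satisfy $J/k=j+O(\varepsilon)$, and $j$ is Lipschitz. ∎

## 5. Proof of Theorem 2

Suppose $T$ loses at order $m$, and take $v=v^{T,m}$. Lemmas 6 and 7 give
$$c\varepsilon^m\le h\le C\varepsilon^m\quad\text{on a fixed neighbourhood of }T. \tag{11}$$
If $T$ is the entrance, they also give $w(0)\ge c\varepsilon^m$.

We follow $u$ from $0$ to $S$, on the side where $V_S=q$. The other side follows by reflection. If $S=\{0\}$, only the reflected argument is needed.

### Step 1. The entrance

If the entrance is not a site, Lemma 9 applies from $x_0=0$, by (2).

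Suppose instead that it loses at order $m$. Near $0$, as long as $u\le0$, we have $u+v\le-c$. So (6) and (11) give $w\ge c\varepsilon^me^{cx/\varepsilon}$. Since $w$ is bounded, $u$ has a first zero $\xi\le CL$. Apply Lemma 9 forwards from $\xi$, and its reflection backwards from $\xi$.

In both cases, after enlarging $C$, we have $u=q+O(\varepsilon)$ from $x=CL$ up to any fixed point of the first gap. On $[0,CL]$, the range of $u$ is the interval between $a$ and $q(0)$, up to $O(L)$. The entrance thus contributes $O(L)$ to $d_\varepsilon$.

### Step 2. A losing neck

Suppose $T$ is a neck losing at order $m$. Assume inductively that $u=q+O(\varepsilon)$ on compact subsets of the interior of the preceding gap. Put $\lambda=\sqrt\varepsilon$ if $m=1$, and $\lambda=\sqrt L$ otherwise. We show that
$$|u-q|\le C\lambda\quad\text{on a fixed neighbourhood of }T. \tag{12}$$
Lemma 9 then continues the induction through the next gap.

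If $T$ is degenerate, then $m=1$ and $c_1(S)<c_1(T)=0$, so $J<J_0$. By (5), $u'>0$ at every zero. Hence $u$ stays positive, and (9) gives (12).

Now let $T=\{y\}$ be nondegenerate, with $\omega$ as in the proof of Lemma 6. Put $t=x-y$ and $v=v^{T,m}$. Choose $\delta$ so that, for $|t|\le\delta$, both (11) and
$$\tfrac12\omega|t|\le q\le2\omega|t| \tag{13}$$
hold.

For $-\delta\le t\le-\delta/2$ we have $c\le u+v\le C$. So (6) and (11) give $w(y-\delta/2)\ge c\varepsilon^m-Ce^{-c/\varepsilon}>0$, and then $w>0$ for $-\delta/2\le t\le\delta$. Together with (10), this proves (12) for $t\le0$.

Put $t_0=4M\sqrt\varepsilon/\omega$. For $0\le t\le t_0$ we have $|u+v|\le C\sqrt\varepsilon$, so (6) gives $w(y+t_0)\ge c\varepsilon^{m-1/2}$. Beyond $t_0$, as long as $u\le0$, we have $-(u+v)\ge\omega t/4$. Therefore
$$c\,\varepsilon^{m-1/2}e^{\omega t^2/(8\varepsilon)}\le w\le-v\le3\omega t .$$
This forces $t\le C\lambda$. So $u(y+t_1)>0$ for some $t_1\in[t_0,C\lambda]$, and by (8) $u$ remains positive up to $y+\delta$. Now (12) follows from (10) for $0\le t\le t_1$, and from (9) for $t\ge t_1$.

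### Step 3. Reaching the winner

If $S$ is the exit, Lemma 9 gives $u=q+O(\varepsilon)$ up to $x=1$.

If $S$ is a neck, then by (8) $u$ stays positive in the preceding gap while $q>M\sqrt\varepsilon$, and (9) applies there. On the rest of that gap and on $S$, (H) gives $q\le M\sqrt\varepsilon$, and (10) applies. Together with the reflected argument, this shows
$$|u-V_S|\le C\sqrt\varepsilon\quad\text{near }S. \tag{14}$$

Steps 1–3 prove convergence and the upper bounds in (a).

### Step 4. Lower bounds at necks

Since $V_S$ is Lipschitz, $|u-V_S|\le Cd_\varepsilon$ on each compact subset of $(0,1)$.

Suppose $m\ge2$ in Step 2. Normalise $W(y)=1$. By (13),
$$ce^{-2\omega t^2/\varepsilon}\le W\le Ce^{-\omega t^2/(2\varepsilon)}.$$
Integrating (7) from $y-\delta$ gives $wW\le C\varepsilon^{m-1/2}$. At $t=\sqrt{L/(2\omega)}$ we obtain $w\le C\varepsilon^{m-3/2}\le C\sqrt\varepsilon$. There $v=-q+O(\varepsilon)$, so $q-u\ge c\sqrt L$. Hence $d_\varepsilon\ge c\sqrt L$.

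For the other lower bounds, suppose $|u|+q\le C\varepsilon/\ell$ on an interval $[x-\ell,x+\ell]$ near a neck. On it, $|u^2-q^2|\le Cd_\varepsilon\varepsilon/\ell$ and $1/k=1/k_*-q^2/J_0$. So (5) gives
$$u'=\text{const}+O(d_\varepsilon/\ell+\varepsilon^2/\ell^2).$$
Taking a second difference yields
$$|V_S(x+\ell)-2V_S(x)+V_S(x-\ell)|\le C\big(d_\varepsilon+\varepsilon^2/\ell\big). \tag{15}$$

At a nondegenerate losing neck $y$, take $x=y$ and $\ell=\sqrt\varepsilon$, as (10) permits. The left side of (15) is $(2\omega+o(1))\sqrt\varepsilon$. This completes (a).

### Step 5. A nondegenerate winning neck

Let $S=\{z\}$, $t=x-z$ and $v=V_S$. Choose $\delta$ so that (13) and (14) hold for $|t|\le\delta$. Then $w(z\pm\delta)=O(\varepsilon)$ and
$$h=\frac{\varepsilon e-D}{k},\qquad e=-kv'-c_1(S),\qquad D=J-J_0-\varepsilon c_1(S).$$

For each $\eta>0$ there is $\Lambda\ge1$ with $|e|\le\eta+\Lambda|t|$. If $k\in C^3$ near $z$, we may take $\eta=0$, since then $v'=(q^2)'/(2v)=-\omega+O(t)$. The constants below do not depend on $\eta$ or $\Lambda$.

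Put $g=\frac\omega2(|t|+\sqrt\varepsilon)$. For $t\le0$, (13) and (14) give $u+v\ge\omega|t|-C\sqrt\varepsilon$. The negative part of $u+v-g$ therefore has integral $O(\varepsilon)$ over $[z-\delta,z]$. Thus
$$\frac{E(y)}{E(x)}\le C\exp\Big(-\frac1\varepsilon\int_y^xg\Big)\qquad(z-\delta\le y\le x\le z). \tag{16}$$

Normalise $E(z)=1$. By (16) and its reflection, $E\le Ce^{-\omega t^2/(4\varepsilon)}$. Also $E\ge c$ for $|t|\le\sqrt\varepsilon$. Integrating (6) over $|t|\le\delta$ shows that $\int hE$ is exponentially small. It follows that
$$|D|\le C\varepsilon(\eta+\Lambda\sqrt\varepsilon),\qquad |h|\le C(\eta\sqrt\varepsilon+\Lambda\varepsilon)\,g .$$

Now integrate (6) from $z-\delta$ to $x\le z$. Use (16) and
$$\frac1\varepsilon\int_{z-\delta}^xg(y)\exp\Big(-\frac1\varepsilon\int_y^xg\Big)dy\le1.$$
With reflection, this gives
$$|u-V_S|\le C(\eta\sqrt\varepsilon+\Lambda\varepsilon)\qquad(|t|\le\delta). \tag{17}$$
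So the error near $z$ is $o(\sqrt\varepsilon)$ for $k\in C^2$, and $O(\varepsilon)$ for $k\in C^3$.

For the optimality claim in (c), take $\alpha=\beta=z=\frac12$ and $k=1+t^2+t|t|^{1+\nu}$ with $0<\nu<1$. This width satisfies (A), and
$$V_S=-t/2-(\tfrac14+o(1))|t|^{1+\nu}.$$
Then (15), with $x=z$ and $\ell=\sqrt\varepsilon$, gives $d_\varepsilon\ge c\varepsilon^{(1+\nu)/2}$. Since $\nu$ can be arbitrarily small, (c) follows.

### Step 6. Boundary layers and part (b)

Steps 1 and 3 and (17) give $u=V_S+O(\varepsilon)$ on $[CL,1-CL]$, and $d_\varepsilon=O(L)$. If $\sigma_0=0$, then either the entrance wins or $a=q(0)$. In both cases Lemma 9 or its reflection extends the $O(\varepsilon)$ bound to $x=0$.

Suppose $\sigma_0\ne0$. Let $P_0=(j(0),0,\frac12+q(0))$ be the corner of $\Gamma(V_S)$.

*The entrance loses.* With $\xi$ as in Step 1, we have $u\le0$ on $[0,\xi]$. Lemma 9 gives $q-u\ge\sqrt\varepsilon$ on $[\xi,\xi+cL]$ for small $c$. Hence $\operatorname{dist}(P_0,\Gamma_\varepsilon)\ge cL$.

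*The entrance is not a site.* Put
$$X=\frac{L}{2q(0)},\qquad H=|a-q(0)|,\qquad \tau=\sigma_0q'(0),\qquad B=\sqrt{1+j'(0)^2}.$$
Call $\sigma_0(\rho-\frac12-q(0))$ the *height* of a point. By Lemma 9, for $x=O(L)$ the height of $\Gamma_\varepsilon$ is
$$\tau x+H\Theta(x)+O(\varepsilon),\qquad\Theta(x)\asymp e^{-2q(0)x/\varepsilon}. \tag{18}$$
Since $\Theta(X)\asymp\varepsilon$, this layer contributes only $O(\varepsilon)$ beyond $X$.

Over $[0,X]$, the following hold up to errors $O(\varepsilon)$.

- In the first two coordinates, any point of one curve is within $BX$ of any point of the other.
- The heights of $\Gamma(V_S)$ fill $[\min(\tau,0)X,H]$.
- The heights of $\Gamma_\varepsilon$ lie in this interval and cover $[\tau X,H]$. For the upper bound, note that $\tau x+He^{-c_0x/\varepsilon}$ is convex and is at most $H$ at $0$ and at $X$.

Match each point with a point of nearest height on the other curve. This bounds the contribution of the layer by
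$$X\sqrt{B^2+\tau_+^2}+O(\varepsilon)=K_0L+O(\varepsilon).$$

Conversely, fix $\eta\in(0,1)$. By (18), points of $\Gamma_\varepsilon$ with $x\le(1-\eta)X$ have height at least $c\varepsilon^{1-\eta}\gg L$. Points with $(1-\eta)X\le x\le K_0L$ are at distance at least $x\sqrt{B^2+\tau_+^2}-O(\varepsilon)$ from $P_0$. Points with $x>K_0L$ are at distance greater than $K_0L$. Hence
$$\operatorname{dist}(P_0,\Gamma_\varepsilon)\ge(1-\eta)K_0L-O(\varepsilon).$$
Reflection gives $K_1$ at the exit. This proves (b).

### Step 7. A degenerate winning neck and part (d)

Put $t=x-z$, $r=p/2>1$, $\ell=\varepsilon^{1/(r+1)}$ and
$$\mu=\ell^r=\varepsilon/\ell=\varepsilon^{p/(p+2)}.$$
We have $q\sim A|t|^r$ for some $A>0$, and $|q'|\le C|t|^{r-1}$. Work on a small fixed interval $|t|\le\delta$, at whose endpoints $u=V_S+O(\varepsilon)$.

First we show $0\le J-J_0\le C\mu^2$. Since $u$ changes from positive to negative, it has a zero with $u'\le0$, and there (5) gives $J\ge J_0$. For the upper bound use (7) with $v=V_S$ and $W(z)=1$. Then $\int W\asymp\ell$ and $\int|q'|W\le C\ell^r$. So $J-J_0\le C\varepsilon\ell^{r-1}=C\mu^2$.

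Since $\varepsilon|t|^{r-1}\le\mu(\mu+|t|^r)$, equation (5) now gives
$$\varepsilon(u-q)'=q^2-u^2+O\big(\mu(q+\mu)\big).$$
Fix $R$ large. The right side is negative when $u=q+R\mu$. This and its reflection give $|u|\le q+R\mu$ for $|t|\le\delta$.

The right side is positive when $u=q-R\mu$ and $q\ge R\mu$. So $u\ge q-R\mu$ from $z-\delta$ until $q$ falls to $R\mu$. After that point $q\le R\mu$ up to $z$. Hence $|u-V_S|\le3R\mu$ for $t\le0$, and by reflection also for $t\ge0$. As $L\ll\mu$, we obtain $d_\varepsilon=O(\mu)$.

Finally, apply (15) at $x=z+\ell$. Its left side is $(A(2^r-2)+o(1))\mu$, whereas $\varepsilon^2/\ell=o(\mu)$. Thus $d_\varepsilon\ge c\mu$. ∎

## 6. Generic corridors and ties

**Proof of Corollary 3.** For each $J_0\in(0,k_*/4]$ there are unique $\alpha,\beta<\frac12$ making the two ends sites. The end coefficients $c_1,c_2$ are thus continuous functions of $(k,J_0)$. Every parameter pair has a winner, determined by $c_1$ and $c_2$, if the following conditions hold.

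1. $k(0)\ne k(1)$, $k'(0)k'(1)\ne0$, and $k'(0)/k(0)^2\ne-k'(1)/k(1)^2$.
2. At $J_0=k_*/4$, the three numbers in (3) are distinct.
3. For no $J_0$ do the two ends have the same pair $(c_1,c_2)$.

As $J_0\to0$, the two end values of $c_1/J_0^2$ tend to $k'(0)/k(0)^2$ and $-k'(1)/k(1)^2$, locally uniformly in $k$. So condition 1 excludes ties for small $J_0$. By compactness, the three conditions define an open set.

For density, arrange conditions 1 and 2 by perturbing $k$ and $k'$ at the ends. Regard $Q=\alpha^2/(1-2\alpha)$ as a function of $y=\alpha(1-\alpha)$. Then
$$\frac{d\log Q}{d\log y}=\frac{2(1-\alpha)^2}{(1-2\alpha)^2}$$
is strictly increasing. Since $k(0)\ne k(1)$, the ratio $Q(J_0/k(0))/Q(J_0/k(1))$ is strictly monotone in $J_0$. The ends therefore tie at first order for at most one $J_0$.

By (4), $c_2(\{0\})$ equals $\alpha^2k''(0)/(1-2\alpha)^2$ plus terms depending only on $\alpha$, $k(0)$ and $k'(0)$. A small change of $k''(0)$ now gives condition 3. ∎

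**Proof of Theorem 4(a).** We have $u(0)<0<u(1)$, so by (8) $u$ has a unique zero $\xi_\varepsilon$. By Lemma 9 and its reflection, $\Gamma_\varepsilon$ is $O(L)$-close to the singular orbit with shock at $\xi_\varepsilon$. Pass to a subsequence with $\xi_\varepsilon\to\xi$, and put $D=J_0-J$.

Apply (6) with the constant $v=-q(0)$ and with $E(0)=1$. Since $F[v]=J_0k/k(0)$ and $w(0)=D/(\alpha k(0))$, we get
$$D\Big(\frac{\varepsilon}{\alpha k(0)}+\int_0^x\frac Ek\Big)=\varepsilon w(x)E(x)+J_0\int_0^x\Big(\frac1k-\frac1{k(0)}\Big)E. \tag{19}$$
On $[0,\xi_\varepsilon]$ the function $E$ is decreasing, so the bracket on the left lies between $c\varepsilon$ and $C$. On the same interval, the reflected Lemma 9 gives, uniformly,
$$-\varepsilon\log E(x)=\int_0^x(q+q(0))+o(1).$$

If $\xi\le\ell_0$, take $x=\xi_\varepsilon$, where $w=q(0)$. The last integral in (19) vanishes when $\xi_\varepsilon\le\ell_0$. Otherwise it lies between $0$ and $CE(\ell_0)$, and this case can recur only if $\xi=\ell_0$. So $D>0$ and $-\varepsilon\log D\to2q(0)\xi$.

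If $\xi>\ell_0$, fix $x$ slightly larger than $\ell_0$. The factor $1/k-1/k(0)$ vanishes on $[0,\ell_0]$ and is positive on $(\ell_0,x]$. The last integral is therefore $e^{-(2A_0+o(1))/\varepsilon}$, and the other term on the right is exponentially smaller. So $D>0$ and $-\varepsilon\log D\to2A_0$.

Combining the two cases with their reflections gives
$$\min\{q(0)\xi,A_0\}=\lim\Big(-\frac\varepsilon2\log D\Big)=\min\{q(1)(1-\xi),A_1\}.$$
If $A_1<A_0$, this forces $\xi<\ell_0\le1-\ell_1$, and then $q(0)\xi=A_1$. The limit does not depend on the subsequence. The case $A_0<A_1$ follows by reflection. ∎

**Proof of Theorem 4(b).** Take $\alpha=\beta=1/10$. Let $k^{(0)}$ be smooth, satisfy (A) with minimum $\frac12$, and equal $1$ on $[0,\frac14]\cup[\frac34,1]$.

For $n\ge1$ we choose smooth bumps $b_n\ge0$ with $\|b_n\|_{C^n}\le2^{-n-2}$. For odd $n$, $b_n$ is positive exactly on $(2^{-n-3},2^{-n-2})$. For even $n$, it is positive exactly on the mirror image of that interval. Put
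$$k^{(n)}=k^{(0)}-\sum_{i\le n}b_i,\qquad k=\lim_n k^{(n)}.$$
All these widths are smooth and satisfy (A). For each of them $J_0=0.09<k_*/4$, and both ends are sites.

For $n\ge2$, part (a) applies to $k^{(n)}$. Its limiting shock is at $2^{-n-3}$ for even $n$, and at $1-2^{-n-3}$ for odd $n$. Having chosen $b_1,\dots,b_n$, we can therefore choose $\varepsilon_n<1/n$ so that the solution for $(k^{(n)},\varepsilon_n)$ satisfies
$$u(2^{-n})>0\quad(n\text{ even}),\qquad u(1-2^{-n})<0\quad(n\text{ odd}).$$

By Lemma 5 and the Arzelà–Ascoli theorem, the solution depends continuously on $\varepsilon>0$ and on $k$ in the uniform norm. Choose all later bumps so small that this strict inequality persists for $(k,\varepsilon_n)$.

For the resulting $k$ and small $\varepsilon$, the unique zero $\xi_\varepsilon$ is continuous in $\varepsilon$. It has lower limit $0$ and upper limit $1$, so every $s\in[0,1]$ is a limit point. As in part (a), $\Gamma_\varepsilon$ is $O(L)$-close to the singular orbit with shock at $\xi_\varepsilon$. ∎
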